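\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\SL}{\mathscr{S}_{\mathrm{L}}}
\newcommand{\SG}{\mathscr{S}_{\mathrm{G}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[A Short Construction of Gupta-Bleuler Representations]
{A Short Construction of Gupta-Bleuler Representations on Every Globally Hyperbolic Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
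We prove that the field algebra of the electromagnetic potential has a Gupta-Bleuler
representation on every globally hyperbolic space-time. Finster and Strohmaier obtained such
representations when the Hodge Laplacian of a Cauchy surface has a finite-dimensional kernel
and no zero resonances. Our proof needs neither hypothesis. On an ultrastatic space-time we
split frequencies only above a fixed threshold. This leaves a smooth error in the commutator,
which is repaired with a single orthogonal projection. No Hodge decomposition, complete gauge
fixing or pseudo-differential construction is involved. Under the hypothesis of Finster and
Strohmaier the threshold can be sent to zero, which recovers their frequency splitting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Charged matter couples to the electromagnetic potential~$A$, so perturbative electrodynamics on
a curved background needs operators for~$A$ itself. In the method of Gupta and
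Bleuler~\cite{gupta, bleuler}, these operators solve the wave equation and act on a space with an
indefinite inner product. Positivity and the Lorenz condition are required only on the subspace
which the gauge invariant fields generate from the vacuum. Finster and Strohmaier~\cite{FS}
combined these requirements with the microlocal spectrum condition into the notion of a
\emph{Gupta-Bleuler representation} on a globally hyperbolic space-time.

The natural way to construct one is to deform the space-time to an ultrastatic
one, $\R \times \Sigma$, and there to assign to a solution~$u$ its positive frequency part
\begin{equation} \label{naive}
\Delta^{\frac14} u(0) + i \Delta^{-\frac14} \dot{u}(0) \:,
\end{equation}
where~$\Delta$ is the Hodge Laplacian of~$\Sigma$. The difficulty lies in the negative power.
In~\cite{FS} the zero modes are quantized separately, and the rest is controlled by the
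following hypothesis.
\begin{itemize}
\item[(A)] The space~$\ker \Delta$ has finite dimension, and every test form orthogonal to it
belongs to the domain of~$\Delta^{-\frac14}$.
\end{itemize}
The main theorem of that paper~\cite[Theorem~5.4 and Section~6]{FS} states that Gupta-Bleuler
representations exist whenever a Cauchy surface carries a complete metric satisfying~(A).

We give a short proof of this theorem which also removes the hypothesis:
\emph{every globally hyperbolic space-time admits a Gupta-Bleuler representation of Fock type,
in every gauge} (Theorem~\ref{thmmain}). The idea is to apply~\eqref{naive} only to the
frequencies above some~$\eps>0$. The resulting two-point function is gauge invariant and positive
on observables, and it has the right singularities. Its one fault is that the low frequencies
are missing from the commutator. The missing part has the form~$(yu, Tyv)$, where~$yu$ denotes the
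low frequency Cauchy data of~$u$ and~$T$ is an antisymmetric contraction. We restore it by adding
\begin{equation} \label{idea}
\big( yu, (P + iT)\, yv \big) \:,
\end{equation}
where~$P$ is the orthogonal projection which annihilates the data of pure gauge solutions.
This term is smooth. On solutions in the Lorenz gauge it equals~$(Pyu, (1+iT) Pyv)$, so it is
positive and gauge invariant there. Nothing has to be known about the spectrum of~$\Delta$ near zero.

Sections~\ref{secprelim} and~\ref{secalg} fix the notation and recall the definition of a
Gupta-Bleuler representation. In Section~\ref{secone} we reduce the problem to finding a Hermitian
form on the space of solutions, and we justify the correction~\eqref{idea}. This form is written
down for ultrastatic space-times in Section~\ref{secultra} and carried over to the general case in
Section~\ref{secgeneral}. Appendix~\ref{appground}, which is not needed for existence, shows that
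under~(A) one can use~\eqref{naive} at all frequencies.

\subsection{Relation to Earlier Work}
The framework, the use of~\eqref{naive} and the overall scheme (one-particle structure, Fock space,
deformation) are those of~\cite{FS}, but we rely on none of the results proved there.
We have no need for the Schr\"odinger representation of the zero modes, the scale of spaces
attached to negative powers of~$\Delta$, or the resolvent analysis by which~(A) is verified.
Earlier constructions for compact Cauchy surfaces are due to Furlani~\cite{furlani} and to
Fewster and Pfenning~\cite{FP}.

The closest later result is that of Murro and Schmid~\cite{MS} (see also~\cite{schmid}), who
construct Hadamard states on the algebra of \emph{observables} of any globally hyperbolic
space-time. They fix the gauge completely by solving a Poisson equation, prove a Hodge
decomposition in Sobolev spaces for this purpose, and use the pseudo-differential calculus on
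manifolds of bounded geometry. Their method has recently been extended to Yang-Mills theory
linearized around flat connections~\cite{CMSS}. We use the spectral theorem in place of these
tools. Our representation is one of the whole field algebra, and restricting it gives a
Hadamard state on the observables (Remark~\ref{remstate}). We know of no earlier existence
proof for Gupta-Bleuler representations without a spectral hypothesis.

Several ingredients have precedents. Low energy cutoffs and projections onto a complement of the
pure gauge data are used by G\'erard and Wrochna~\cite{GW}, who in~\cite{GW2} also restore
positivity for linearized gravity on de Sitter space by a modification at low energies.
Obtaining a mixed state from a scalar product which dominates the symplectic form is
standard~\cite{KW}, as is the passage from a Hilbert majorant to a Krein space~\cite{morchio}.
The wave front set arguments follow~\cite{BFK, SVW}. The deformation argument goes back to
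Fulling, Narcowich and Wald~\cite{FNW}; for interpolating metrics see~\cite{mueller, MMV}.
What we add is Lemma~\ref{lemrepair}, together with the observation that it disposes of the
entire low frequency sector at once.

\section{Preliminaries on Waves and Wave Front Sets} \label{secprelim}
Throughout, $(M,g)$ is a globally hyperbolic space-time of dimension at least two and
signature~$(+,-,\ldots,-)$. Forms are smooth and complex-valued, $\Omega^p_0(M)$ denotes those with
compact support, and inner products are antilinear in the first argument. Round brackets are
reserved for Hilbert spaces. The metric and its volume measure induce an indefinite inner
product~$\la \cdot, \cdot \ra$ on forms. We write~$\delta$ for the formal adjoint of~$d$ and
put~$\Box = d\delta + \delta d$.

We use the following standard facts~\cite[Sections~3.2--3.4]{BGP}. The Cauchy problem for~$\Box$ on
a smooth spacelike Cauchy surface is uniquely solvable, and solutions propagate causally. There are
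unique continuous retarded and advanced Green operators~$G_\pm$. Their difference~$G = G_+ - G_-$
is formally antisymmetric, has kernel~$\Box\, \Omega^p_0(M)$, and maps~$\Omega^p_0(M)$ onto the
space~$\Sol^p$ of solutions of~$\Box u=0$ with compactly supported Cauchy data. By uniqueness, $G$
commutes with~$d$, $\delta$ and complex conjugation.

On~$\Sol := \Sol^1$ we define an anti-Hermitian form~$\sigma$ by
\[ \sigma(u, Gf) = \la u, f \ra \:. \]
The solutions in the Lorenz gauge and the pure gauge solutions form the subspaces
\[ \SL = \{ u \in \Sol \mid \delta u = 0 \} \qquad \text{and} \qquad \SG = d \Sol^0 \:. \]
Both are invariant under conjugation. Since~$\delta d = \Box$ on functions
and~$\sigma(u, dG\varphi) = \la u, d\varphi \ra = \la \delta u, \varphi \ra$, we have
\begin{equation} \label{orth}
\SG \subset \SL \qquad \text{and} \qquad \sigma(\SL, \SG) = 0 \:.
\end{equation}

The wave front set of a distribution~$\kappa$ with values in a Hilbert space is defined as for
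scalar distributions, by the decay of the norm of the localized Fourier
transforms~$\kappa(f e^{-i \xi \cdot x})$; see~\cite{SVW}. Composing with a bounded operator does not
enlarge it. The bound
\begin{equation} \label{tensor}
\WF(\kappa \otimes \kappa') \subset \big( \WF(\kappa) \cup 0 \big) \times \big( \WF(\kappa') \cup 0 \big)
\end{equation}
holds with its usual proof, because the norm is multiplicative on tensor products. By the uniform
boundedness principle, $\WF(\kappa)$ is the closure of the union of the wave front sets of the
scalar distributions~$(\psi, \kappa(\cdot))$. Microlocal elliptic regularity and the propagation of
singularities therefore apply to~$\kappa$.

Let~$J^+ \subset T^*M$ be the closed future cone and~$J^- = -J^+$. For non-zero null covectors,
$(x,\xi) \sim (x',\xi')$ means that they are cotangent to the same null geodesic and related by
parallel transport along it. We quote two results.
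\begin{itemize}
\item[(W1)] If~$\kappa \circ \Box = 0$, then~$\WF(\kappa)$ consists of null covectors and is a union
of equivalence classes of~$\sim$ (see~\cite{DH}, and~\cite{dencker} for systems).
\item[(W2)] The wave front set of the kernel of~$G$ consists of the points~$(x,-\xi; x',\xi')$
with~$(x,\xi) \sim (x',\xi')$ (see~\cite[Theorem~1.1(c)]{fewster}).
\end{itemize}

\section{The Field Algebra and Its Gupta-Bleuler Representations} \label{secalg}
The definitions in this section are taken from~\cite[Sections~3 and~4.2]{FS}. The \emph{field
algebra}~$\mathcal{F}$ is the unital $*$-algebra with Hermitian generators~$A(f)$, depending
linearly on real~$f \in \Omega^1_0(M)$, and with the relations
\begin{equation} \label{relations}
[A(f), A(f')] = i \la Gf, f' \ra \:, \qquad A(\Box f) = 0 \quad \text{if } \delta f = 0 \:.
\end{equation}
Let~$\mathcal{F}_m$ be the span of the products of at most~$m$ generators. The~$A(f)$
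with~$\delta f=0$ generate the unital subalgebra~$\mathcal{A}$ of \emph{observables}. For a real
function~$\Lambda \in C^\infty(M)$, the \emph{gauge ideal}~$\mathcal{I}_\Lambda$ is generated by the
elements~$A(\Box f) - \la \Lambda, \delta \Box f \ra$.

The spectrum condition involves the sets~$\Gamma_m \subset T^*M^m$ of~\cite{BFK}, to which we
adjoin the zero section. A point~$(x_1, \xi_1; \ldots; x_m, \xi_m)$ of~$\Gamma_m$ arises from a
finite family of piecewise smooth curves, each running from some~$x_j$ to some~$x_l$ with~$j<l$ and
carrying a parallel covector field in~$J^+$. Each such curve contributes its final covector
to~$\xi_l$ and minus its initial covector to~$\xi_j$. One sets~$\Gamma_m^+ = \Gamma_m + (J^+)^m$.

\begin{Def} \label{defGB}
Let~$\pi$ be a $*$-representation of~$\mathcal{F}$ on a locally convex space~$\mathfrak{K}$ with an
indefinite inner product, and let~$\Omega \in \mathfrak{K}$. We call~$(\pi, \mathfrak{K}, \Omega)$ a
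{\bf Gupta-Bleuler representation in the $\Lambda$-gauge} if:
\begin{itemize}
\item[(a)] $\pi(\mathcal{F}) \Omega$ is dense in~$\mathfrak{K}$.
\item[(b)] $\la \Omega, \Omega \ra = 1$, and~$\mathfrak{H}_0 := \pi(\mathcal{A}) \Omega$ is positive semi-definite.
\item[(c)] $\pi$ vanishes on~$\mathcal{I}_\Lambda$.
\item[(d)] The closure of~$\pi(\mathcal{F}_m) \Omega$ is a Krein space for every~$m$.
\item[(e)] For every~$m$, the vector-valued distribution~$\pi(A(f_1) \cdots A(f_m)) \Omega$ has
its wave front set in~$\Gamma_m^+$.
\item[(f)] Every non-empty product of operators~$\pi(A(d\varphi) - \la \Lambda, \Box \varphi \ra)$, with
real test functions~$\varphi$, has expectation value zero in every vector of~$\mathfrak{H}_0$.
\end{itemize}
\end{Def}

\begin{Remark} {\bf (signs)}
The commutator in~\eqref{relations} is printed with the opposite sign in~\cite{FS}. Ours is the
sign obeyed by the Fock operators of~\cite[Section~4.3]{FS}, and it is the one that fits the
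cone~$J^+$ under the conventions above. Passing to the complex conjugate representation reverses
both the sign and the cone.
\end{Remark}

\section{One-Particle Structures} \label{secone}
We say that a linear map~$\tau$ from~$\Sol$ to a Hilbert space has \emph{positive frequency}
if~$\tau G$ is continuous and~$\WF(\tau G) \subset J^+$.

\begin{Def} \label{defone}
A {\bf one-particle structure} is a Hermitian form~$W$ on~$\Sol$ such that:
\begin{itemize}
\item[(i)] $W(u,v) = (\tau u, B \tau v)$ for a map~$\tau$ of positive frequency and a bounded
self-adjoint operator~$B$.
\item[(ii)] $W(u,u) \geq 0$ for~$u \in \SL$.
\item[(iii)] $W(u,v) = 0$ for~$u \in \SL$ and~$v \in \SG$.
\item[(iv)] $\im W(u,v) = \sigma(u,v)$ for real~$u, v \in \Sol$.
\end{itemize}
\end{Def}

\subsection{Passing to Fock Space}
\begin{Prp} \label{prpfock}
A one-particle structure gives rise, for every~$\Lambda$, to a Gupta-Bleuler representation in the
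$\Lambda$-gauge on a Fock space.
\end{Prp}
\begin{proof}
Compressing~$B$, we may assume that~$\tau$ has dense range. Then~$\mathscr{K} = (\ker B)^\perp$
with~$\la \psi, \phi \ra = (\psi, \sgn(B) \phi)$ is a Krein space. The map~$k = |B|^{\frac12} \tau$
has dense range in~$\mathscr{K}$ and satisfies~$\la ku, kv \ra = W(u,v)$. Put~$\kappa = kG$, so
that~$\WF(\kappa) \subset J^+$.

Let~$\mathfrak{K}$ be the locally convex direct sum of the completed symmetric tensor powers
of~$\mathscr{K}$, with vacuum~$\Omega$. Let~$a^*(\psi)$ be the creation operator and~$a(\psi)$ its
adjoint for the indefinite inner product, so that~$[a(\psi), a^*(\phi)] = \la \psi, \phi \ra$. We set
\[ \pi(A(f)) = \tfrac{1}{\sqrt2} \big( a(\kappa f) + a^*(\kappa f) \big) + \la d\Lambda, f \ra \:. \]
Property~(iv) gives the commutator in~\eqref{relations}. From~$\kappa \circ \Box = 0$ we
get~$\pi(A(\Box f)) = \la \Lambda, \delta \Box f \ra$, which gives the second relation as well as~(c).

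By induction on~$m$, the space~$\pi(\mathcal{F}_m) \Omega$ is the sum of the algebraic symmetric powers
of~$k \Sol$ of degree at most~$m$. Its closure is the sum of the corresponding completed powers
of~$\mathscr{K}$. This proves~(a) and~(d).

Let~$\mathfrak{L} \subset \mathfrak{K}$ be the algebraic symmetric algebra over~$k \SL$. It is invariant
under~$\pi(\mathcal{A})$ and hence contains~$\mathfrak{H}_0$. It is positive semi-definite by~(ii),
since tensor products of positive semi-definite forms are positive semi-definite. This proves~(b).
The operators in~(f) have the form~$(a(kv) + a^*(kv))/\sqrt2$ with~$v \in \SG$. They
preserve~$\mathfrak{L}$. By~(iii), $a(kv)$ vanishes on~$\mathfrak{L}$, so their matrix elements between
vectors of~$\mathfrak{L}$ are zero. This proves~(f).

For~(e), consider the bidistribution~$w(f,f') = \la \kappa \bar{f}, \kappa f' \ra$.
The Hilbert norm bound~$|w(f,f')| \leq \|\kappa \bar{f}\|\, \|\kappa f'\|$
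yields~$\WF(w) \subset J^- \times J^+$. The transpose of~$w$ has its wave front set
in~$J^+ \times J^-$, which is disjoint from~$\WF(w)$. By~(iv), $w$ and its transpose differ by a
multiple of the kernel of~$G$. Thus~(W2) gives
\begin{equation} \label{hadamard}
\WF(w) \subset \big\{ (x,-\xi; x',\xi') \;\big|\; (x,\xi) \sim (x',\xi'),\ \xi \in J^+ \big\} \:.
\end{equation}
Commuting all annihilation operators to the right, we write~$\pi(A(f_1) \cdots A(f_m)) \Omega$ as a
finite linear combination of symmetrized tensor products. Their factors are of the
types~$w(f_j, f_l)$ with~$j<l$, $\kappa f_j$ and~$\la d\Lambda, f_j \ra$, and each index occurs once.
Now~(e) follows from~\eqref{tensor}, \eqref{hadamard} and~$\WF(\kappa) \subset J^+$.
\end{proof}

\subsection{Repairing the Commutator}
The next lemma shows that property~(iv) need not be arranged exactly. Let~$Y$ be the
complexification of a real Hilbert space. We call a linear map \emph{real} if it commutes with
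complex conjugation.

\begin{Lemma} \label{lemrepair}
Let~$W'$ be a Hermitian form on~$\Sol$ satisfying~{\rm (i)--(iii)}. Suppose that
\begin{equation} \label{defect}
\sigma(u,v) - \im W'(u,v) = (yu, Tyv) \qquad \text{for all real } u, v \in \Sol \:,
\end{equation}
where~$y : \Sol \rightarrow Y$ is a real map of positive frequency and~$T$ is a real operator on~$Y$
with~$T^* = -T$ and~$\|T\| \leq 1$. Let~$P$ be the orthogonal projection onto~$(y \SG)^\perp$. Then
\[ W(u,v) = W'(u,v) + \big( yu, (P+iT)\, yv \big) \]
is a one-particle structure.
\end{Lemma}
\begin{proof}
Property~(i) holds with~$\tau \oplus y$ and~$B \oplus (P+iT)$. Property~(iv) follows
from~\eqref{defect}, because~$P$ is real.

Let~$N = \ker P$ be the closure of~$y \SG$. For real~$u \in \SL$ and~$v \in \SG$, the left side
of~\eqref{defect} vanishes by~\eqref{orth} and~(iii). By linearity and continuity, $(p, Tq) = 0$
for all~$q \in N$ and all~$p$ in the closure of~$y \SL$. This closure contains~$N$. Hence, for~$u,v \in \SL$,
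the number~$(yu, Tyv)$ does not change if we add elements of~$N$ to~$yu$ and~$yv$. Consequently
\[ \big( yu, (P+iT)\, yv \big) = \big( Pyu, (1+iT)\, Pyv \big) \qquad \text{for } u, v \in \SL \:. \]
The right side is non-negative for~$u=v$, since~$1+iT \geq 0$, and it vanishes for~$v \in \SG$.
This proves~(ii) and~(iii).
\end{proof}

Since~$yG$ is real, its wave front set is symmetric under~$\xi \mapsto -\xi$ and therefore empty. So
the correction is smooth.

\section{The Construction on Ultrastatic Space-Times} \label{secultra}
Let~$M = \R \times \Sigma$ and~$g = dt^2 - h$, where~$h$ is any complete Riemannian metric.
By Chernoff's theorem~\cite{chernoff}, the operator~$d_\Sigma + \delta_\Sigma$ and its square~$\Delta$ are
essentially self-adjoint on test forms. Put~$\omega = \Delta^{\frac12}$. Functions of~$\omega$ preserve
the form degree and commute with~$d_\Sigma + \delta_\Sigma$, hence with~$d_\Sigma$ and~$\delta_\Sigma$.
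On the domain of~$\omega$, these two operators are adjoint to each other, and
\begin{equation} \label{deltabound}
\|\delta_\Sigma \alpha\|^2 \leq \|d_\Sigma \alpha\|^2 + \|\delta_\Sigma \alpha\|^2 = \|\omega \alpha\|^2 \:.
\end{equation}

We regard a one-form~$u = u_0\, dt + u_\Sigma$ as a curve~$u(t) = (u_0(t), u_\Sigma(t))$ in the Hilbert space
\[ \mathfrak{h} = L^2(\Sigma) \oplus L^2(\Sigma, T^*\Sigma)\:, \qquad \text{on which we put} \quad
\eta = (-1) \oplus 1 \:. \]
Then~$\la u, f \ra = -\int (u(t), \eta f(t))\, dt$, and
\[ \Box = -\partial_t^2 - \Delta \:, \qquad d\varphi = (\dot{\varphi}, d_\Sigma \varphi) \:, \qquad
\delta u = -\dot{u}_0 - \delta_\Sigma u_\Sigma \:. \]
By Duhamel's formula, the solution~$v = Gf$ has the Cauchy data
\begin{equation} \label{duhamel}
v(0) = \int \frac{\sin (s\omega)}{\omega}\, f(s)\, ds \:, \qquad \dot{v}(0) = -\int \cos(s\omega)\, f(s)\, ds \:.
\end{equation}
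Inserting~$u(t) = \cos(t\omega) u(0) + \omega^{-1} \sin(t\omega) \dot{u}(0)$ into~$\la u, f \ra$ gives
\begin{equation} \label{sigma}
\sigma(u,v) = \big( u(0), \eta \dot{v}(0) \big) - \big( \dot{u}(0), \eta v(0) \big) \:.
\end{equation}

Fix~$\eps>0$, and let~$\Pi_\eps$ be the spectral projection of~$\omega$ for the interval~$[0,\eps]$. We
split the Cauchy data of~$u \in \Sol$ into
\begin{align*}
z u &= (1 - \Pi_\eps) \big( \omega^{\frac12} u(0) + i \omega^{-\frac12} \dot{u}(0) \big) \;\in\; \mathfrak{h} \:, \\
y u &= \big( \Pi_\eps u(0),\, \Pi_\eps \dot{u}(0) \big) \;\in\; \mathfrak{h} \oplus \mathfrak{h} \:.
\end{align*}
Here~$\omega^{-\frac12}$ is applied only on the range of~$1-\Pi_\eps$, where it is bounded.

\subsection{The Spectrum Condition}
\begin{Lemma} \label{lemfreq}
The maps~$z$ and~$y$ have positive frequency.
\end{Lemma}
\begin{proof}
By~\eqref{duhamel}, the map~$zG$ and the two components of~$yG$ have the
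form~$f \mapsto \int F(s, \omega) f(s)\, ds$, where~$F(s,\lambda)$ is respectively
\[ -i \lambda^{-\frac12} e^{is\lambda}\, 1_{\lambda > \eps} \:, \qquad
\lambda^{-1} \sin(s\lambda)\, 1_{\lambda \leq \eps} \:, \qquad -\cos(s\lambda)\, 1_{\lambda \leq \eps} \:. \]
In particular they are continuous. Take~$f(t) = \chi(t) e^{-i\xi_0 t} \alpha$, where~$\chi \in C^\infty_0(\R)$
and~$\alpha \in \mathfrak{h}$ is a test form. By the spectral theorem, the image of~$f$ has norm at most
\begin{equation} \label{decay}
\|\alpha\| \: \sup_{\lambda \geq 0} \Big| \int F(s,\lambda)\, \chi(s)\, e^{-i\xi_0 s}\, ds \Big| \:.
\end{equation}
The supremum decays rapidly as~$\xi_0 \rightarrow -\infty$. Indeed, in the first case the integral is a
bounded multiple of~$\hat{\chi}(\xi_0 - \lambda)$, and~$|\xi_0 - \lambda| = |\xi_0| + \lambda$. In the
other two cases the functions~$F(\cdot, \lambda)$ form a bounded set in~$C^\infty(\R)$, and we integrate
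by parts. Multiplying~$\alpha$ by a spatial phase~$e^{-i \xi \cdot x}$ does not change~\eqref{decay}.
Therefore the wave front sets contain no covector with~$\xi_0<0$. By~(W1) they lie in~$J^+$.
\end{proof}

\subsection{Positivity and Gauge Invariance}
\begin{Lemma} \label{lemhigh}
The form~$W_\eps(u,v) = (zu, \eta\, zv)$ satisfies~{\rm (i)--(iii)}.
\end{Lemma}
\begin{proof}
Property~(i) follows from Lemma~\ref{lemfreq}. The formula defining~$z$ applies equally to the
components~$u_0$ and~$u_\Sigma$ and to~$\varphi \in \Sol^0$. It commutes with~$d_\Sigma$
and~$\delta_\Sigma$, and the wave equation gives~$z \dot{u} = -i\omega\, zu$. For~$u \in \SL$, the
condition~$\delta u = 0$ thus implies
\begin{equation} \label{constraint}
\delta_\Sigma\, z u_\Sigma = i \omega\, z u_0 \:.
\end{equation}
Hence~$\|z u_0\| = \|\delta_\Sigma\, \omega^{-1} z u_\Sigma\| \leq \|z u_\Sigma\|$ by~\eqref{deltabound},
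which is~(ii). Moreover,
\[ W_\eps(u, d\varphi) = -(z u_0, -i\omega\, z\varphi) + (z u_\Sigma, d_\Sigma\, z\varphi)
= (\delta_\Sigma\, z u_\Sigma - i\omega\, z u_0,\, z\varphi) = 0 \:, \]
which is~(iii).
\end{proof}

For real~$u$ and~$v$, expanding~$(zu, \eta\, zv)$ shows that~$\im W_\eps(u,v)$ is the
expression~\eqref{sigma} with~$1-\Pi_\eps$ inserted in both terms. Therefore
\begin{equation} \label{lowdefect}
\sigma(u,v) - \im W_\eps(u,v) = (yu, Tyv) \qquad \text{with} \qquad
T = \begin{pmatrix} 0 & \eta \\ -\eta & 0 \end{pmatrix} .
\end{equation}
The map~$y$ is real, and~$T$ is real, antisymmetric and unitary. So Lemma~\ref{lemrepair} applies, and
we have proved the following.

\begin{Thm} \label{thmultra}
Let~$(\Sigma,h)$ be any complete Riemannian manifold, let~$\eps>0$, and let~$P$ be the orthogonal
projection onto~$(y\SG)^\perp$. Then
\[ W(u,v) = (zu, \eta\, zv) + \big( yu, (P+iT)\, yv \big) \]
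is a one-particle structure on~$(\R \times \Sigma, dt^2 - h)$.
\end{Thm}

\section{Extension to General Space-Times} \label{secgeneral}
By the theorem of Bernal and S\'anchez~\cite{BS}, every globally hyperbolic space-time is isometric to
\begin{equation} \label{split}
(\R \times \Sigma,\; \beta\, dt^2 - h_t) \:, \qquad \text{with all slices~$\{t\} \times \Sigma$ Cauchy surfaces.}
\end{equation}
Here~$\beta$ is a smooth positive function and~$h_t$ is a smooth family of Riemannian metrics.

\begin{Lemma} \label{lemtransport}
Let~$g$ and~$g'$ be metrics of the form~\eqref{split} which agree on~$U = I \times \Sigma$ for a non-empty open
interval~$I$. If~$g$ admits a one-particle structure, then so does~$g'$.
\end{Lemma}
\begin{proof}
Primes refer to~$g'$. For~$u \in \Sol'^p$, let~$Ru \in \Sol^p$ be the solution which equals~$u$ on~$U$.
By the unique solvability of the Cauchy problem, $R$ is a real bijection which commutes with~$d$
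and~$\delta$, and
\begin{equation} \label{RG}
R G' f = G f \qquad \text{if~$f$ is supported in~$U$.}
\end{equation}
Choose a smooth function~$\theta(t)$ which rises from~$0$ to~$1$ within a compact subinterval of~$I$.
For~$u \in \Sol'$, the form~$f = \Box'(\theta u)$ has compact support in~$U$. It satisfies~$G'_+ f = \theta u$
and~$G'_- f = (\theta-1) u$, so that~$u = G'f$. Together with~\eqref{RG}, this
gives~$\sigma(Rv, Ru) = \la Rv, f \ra = \sigma'(v,u)$. Hence~$W(R\,\cdot, R\,\cdot)$ inherits~(ii)--(iv) from~$W$.

It remains to check that~$\tau R$ has positive frequency. The formula~$\tau R G' f = \tau G\, \Box'(\theta G' f)$
shows that~$\tau R G'$ is continuous. By~\eqref{RG} it coincides with~$\tau G$ on~$U$, so its wave front
set over~$U$ lies in~$J^+$. Every inextendible null geodesic meets~$U$, and~(W1) completes the proof.
\end{proof}

\begin{Thm} \label{thmmain}
On every globally hyperbolic space-time~$(M,g)$, and for every real~$\Lambda \in C^\infty(M)$, the field
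algebra has a Gupta-Bleuler representation in the $\Lambda$-gauge on a Fock space.
\end{Thm}
\begin{proof}
Write~$g$ as in~\eqref{split}. Multiplying a complete metric on~$\Sigma$ by a sufficiently large smooth
function, we obtain a complete metric~$h$ with~$h \geq h_t/\beta$ for all~$t \in [0,1]$. Put
\[ g_0 = dt^2 - h \qquad \text{and} \qquad \tilde{g} = (1 - \theta)\, g_0 + \theta\, g \:, \]
where~$\theta(t)$ is smooth and rises from~$0$ to~$1$ within~$[0,1]$. A $\tilde{g}$-causal vector is
causal for at least one of~$g_0$ and~$g$. By the choice of~$h$, it is $g$-causal where~$t \geq 0$,
and it is $g_0$-causal where~$t \leq 0$. The function~$t$ is strictly monotone along an inextendible
$\tilde{g}$-causal curve, so each end of the curve lies in one of these two regions. Since all slices
are Cauchy surfaces for~$g_0$ and for~$g$, it follows that~$t$ is unbounded at both ends.
Thus~$\tilde{g}$ is of the form~\eqref{split}.

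Theorem~\ref{thmultra} provides a one-particle structure for~$g_0$. Lemma~\ref{lemtransport} carries it
to~$\tilde{g}$ through the region~$t<0$, and then to~$g$ through the region~$t>1$. Now apply
Proposition~\ref{prpfock}.
\end{proof}

\begin{Remark} \label{remstate} {\bf (states on the observables)}
By~(b), the functional~$\la \Omega, \pi(\cdot) \Omega \ra$ restricts to a quasi-free state
on~$\mathcal{A}$. Its two-point function is~$\frac12 w$, which satisfies the Hadamard
condition~\eqref{hadamard}. Since~$G \delta d f = -d G \delta f \in \SG$, the state vanishes on the ideal
of~$\mathcal{A}$ generated by the~$A(\delta d f)$, so Maxwell's equations hold in it. This gives the
existence of Hadamard states on the observables, as in~\cite[Theorem~1.1]{MS}. We do not claim that
the state is pure or invariant under isometries.
\end{Remark}

\appendix
\section{Frequency Splitting Without a Threshold} \label{appground}
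The representation of~\cite[Section~5]{FS} uses~\eqref{naive} at all frequencies and has a
finite-dimensional part for the zero modes. We now obtain a one-particle structure of this kind. The
only difference in kind is that Lemma~\ref{lemrepair} puts the finite-dimensional part into the Fock
space, whereas~\cite{FS} uses a Schr\"odinger representation.

We keep the setting of Section~\ref{secultra}, write~$z_\eps$ for~$z$, and assume~(A) in degrees zero and
one. Let~$\Pi_0$ be the projection of~$\mathfrak{h}$ onto~$\ker \Delta$, and put
\[ \Sol^\perp = \{ u \in \Sol \mid \Pi_0\, \dot{u}(0) = 0 \} \:. \]
This subspace has finite codimension. It contains~$\SG$ and~$\partial_t \Sol$, because~$\ker \Delta$ is
orthogonal to the ranges of~$\Delta$ and~$d_\Sigma$. By~(A), the expression~\eqref{naive} defines a
map~$z_0 : \Sol^\perp \rightarrow (\ker \Delta)^\perp$, and~$z_0 u = \lim_{\eps \searrow 0} z_\eps u$.
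We call~$W_0(u,v) = (z_0 u, \eta\, z_0 v)$ the \emph{ground state form}. Time translations act
on~$z_0 u$ by~$e^{-it\omega}$.

\begin{Prp}
Assume~{\rm (A)}. There are a projection~$Q$ of~$\Sol$ onto~$\Sol^\perp$ and a one-particle structure
which differs from~$W_0(Q\,\cdot, Q\,\cdot)$ by a smooth form of finite rank. If~$\ker \Delta = 0$, it
equals~$W_0$. The energy~$(z_0 u, \eta\, \omega z_0 u)$ is non-negative for~$u \in \SL \cap \Sol^\perp$.
\end{Prp}
\begin{proof}
Among the real solutions, choose a complement of~$\SL \cap \Sol^\perp$ in~$\SL$ and enlarge it to a
complement of~$\Sol^\perp$ in~$\Sol$. The associated projection~$Q$ is real, maps~$\SL$ into itself and
fixes~$\SG$. It has the form
\[ Qu = u - \sum\nolimits_j \ell_j(u)\, e_j \:, \qquad \ell_j(u) = (\alpha_j, \dot{u}(0)) \:, \]
with finitely many real~$e_j \in \Sol$ and real~$\alpha_j \in \ker \Delta$.

Put~$W' = W_0(Q\,\cdot, Q\,\cdot)$. Letting~$\eps \searrow 0$ in Lemma~\ref{lemhigh} gives~(ii) and~(iii).
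The map~$\kappa = z_0 Q G$ is the pointwise limit of the continuous maps~$z_\eps Q G$, so it is continuous
by the Banach-Steinhaus theorem. Since~$Q$ fixes~$\partial_t \Sol$, formula~\eqref{duhamel} yields
\[ \kappa(\partial_t f) = z_0\, \partial_t G f = -\int \omega^{\frac12} e^{is\omega} f(s)\, ds \:. \]
The bound~\eqref{decay} decays rapidly for this integrand too, and~$\partial_t$ is elliptic
where~$\xi_0 \neq 0$. With~(W1) we conclude that~$\WF(\kappa) \subset J^+$, which proves~(i).

Letting~$\eps \searrow 0$ in~\eqref{lowdefect} shows that~$\im W_0 = \sigma$ on real elements
of~$\Sol^\perp$. For real~$u$ and~$v$, the left side of~\eqref{defect} is therefore
\[ \sum_j \big( \ell_j(u)\, \sigma(e_j, v) - \sigma(e_j, u)\, \ell_j(v) \big)
- \sum_{j,l} \ell_j(u)\, \ell_l(v)\, \sigma(e_j, e_l) \:. \]
This equals~$(yu, Tyv)$ with a real antisymmetric matrix~$T$, where now~$yu = c\, (\ell_j(u), \sigma(e_j,u))_j$.
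For large~$c$ we have~$\|T\| \leq 1$. The map~$yG$ is smooth,
because~$\ell_j(Gf) = -\int (\alpha_j, f(s))\, ds$ and~$\sigma(e_j, Gf) = \la e_j, f \ra$.
Lemma~\ref{lemrepair} now provides the one-particle structure. If~$\ker \Delta = 0$, then~$Q=1$ and there
is nothing to add.

Finally, for~$u \in \SL \cap \Sol^\perp$ the vector~$\omega^{\frac12} z_\eps u$ also
satisfies~\eqref{constraint}. The argument for~(ii) gives~$(z_\eps u, \eta\, \omega z_\eps u) \geq 0$, and
we let~$\eps \searrow 0$.
\end{proof}

Suppose that~$1-\Pi_0$ maps all test forms into the domain of~$\Delta^{-\frac14}$, which is the case in
which~\cite{FS} removes the zero modes by an orthogonal projection. Then~$z_\eps$ converges on all
of~$\Sol$, and the same limiting arguments, with~$Q$ omitted, show that Theorem~\ref{thmultra} holds
with~$\eps=0$. On data orthogonal to~$\ker \Delta$, the one-particle structure is then exactly the
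ground state form.

\end{document}
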